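\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{agr}[thm]{Agreement}
\newtheorem{setup}[thm]{Setup}

\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Gromov's ellipticity in families:\\ complements and blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a smooth complex variety of dimension $d$. Let $\Sigma\subset\Aff^N_S$ be a closed subvariety of codimension $c\geq 2$, smooth over $S$. If $c>d$, then the complement of $\Sigma$ is algebraically elliptic over $S$. For every $c\leq d$ we construct $\Sigma$ such that neither its complement nor its blow-up is elliptic over $S$. Over a curve both operations preserve the ellipticity of $\Aff^N_S$. We also show that algebraic Runge approximation fails for sections avoiding $\Sigma$.
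\end{abstract}

\section{Main Theorem and related results}\label{Intro}

All varieties are defined over $\C$. Elliptic morphisms are defined in Agreement \ref{ell}. Our goal is the following result.

\begin{thm}\label{Main}
Fix integers $d\geq0$ and $2\leq c\leq N$. Let $S$ be a smooth variety of dimension $d$. Let $\Sigma\subset\Aff^N_S$ be a closed subscheme of pure codimension $c$ which is smooth over $S$. Put $Y=\Aff^N_S-\Sigma$ and let $B$ be the blow-up of $\Aff^N_S$ along $\Sigma$.
\begin{itemize}
\item[\rm(a)] If $c>d$, then $Y\to S$ is elliptic.
\item[\rm(b)] If $d\leq1$, then $B\to S$ is elliptic.
\item[\rm(c)] If $c\leq d$ and $S=\Aff^d$, then $\Sigma$ can be chosen so that neither $Y\to S$ nor $B\to S$ is elliptic.
\end{itemize}
\end{thm}

\begin{agr}\label{ell}
Let $Y\to S$ be a smooth morphism of varieties and let $y\in Y$ be a closed point over $s\in S$. A {\it spray at $y$} is an $S$-morphism $\sigma:V\times\Aff^1\to Y$, where $V$ is a Zariski neighborhood of $y$, such that $\sigma(v,0)=v$ for all $v\in V$. Its {\it velocity} is the vector $\partial_t\sigma(y,0)\in T_yY_s$. We call $Y\to S$ {\it elliptic} if for each $y$ the velocities of the sprays at $y$ span $T_yY_s$.

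This is the local form of algebraic subellipticity. It holds whenever there is a fibre-dominating algebraic spray in the sense of \cite{Gr}. If $S$ is a point, it is equivalent to the existence of such a spray, by \cite[3.5.B]{Gr} and \cite{KZ}.
\end{agr}

\begin{rem}\label{history}
Two questions going back to \cite{Gr} ask whether algebraic ellipticity survives the removal of a closed subset of codimension at least two, and whether it survives a blow-up with smooth centre; see the survey \cite{Za}. For removal the answer is positive for $\Aff^N$ \cite{Gr}, \cite{Wi}, for flexible varieties \cite{FKZ}, and for smooth cubics and quartic double spaces \cite{DKZ}. For blow-ups it is positive for $\Aff^N$ \cite{LT}; see also \cite{KKT}. In families, sprays on the complement are known to exist when $\Sigma$ is uniformly tame at infinity \cite{Gr}, \cite{FP}. Item (a) is that classical argument together with a dimension count.

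The main new assertion is (c). It shows that {\it for morphisms both questions have a negative answer}, already for the projection $\Aff^4\to\Aff^2$, and that the bound in (a) is sharp. By (b), no smaller base gives such an example in $\Aff^N_S$. We do not decide the two questions for an arbitrary elliptic {\it variety}, which is the form in which they are usually asked. Nor do we decide the case $2\leq d<c$ for blow-ups.
\end{rem}

\begin{notation}\label{As}
For a closed subset $M\subset\Aff^N_S$, let $\bar M$ be its closure in $\Pro^N_S$. Write $\As(M)$ for the closure of the image of $\bar M-M$ in the hyperplane at infinity $\Pro^{N-1}$. Thus $\dim\As(M)\leq\dim M-1$. A linear map $\rho:\C^N\to\C^n$ and the induced morphism $\Aff^N_S\to\Aff^n_S$ are denoted by the same letter.
\end{notation}

\begin{lem}\label{finite}
If $\rho$ is surjective and $\Pro(\ker\rho)\cap\As(M)=\emptyset$, then $\rho|_M:M\to\Aff^n_S$ is finite.
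\end{lem}

\begin{proof}
The projection extends to a proper morphism $\bar M\to\Pro^n_S$, and $M$ is the preimage of $\Aff^n_S$. So $\rho|_M$ is proper and affine.
\end{proof}

Here is the example used for (c).

\begin{setup}\label{example}
Let $c\geq2$. Let $x_1,\dots,x_c$ be the coordinates on $S=\Aff^c$ and let $o$ be the origin. Choose $\lambda_3,\dots,\lambda_c\in\C$ algebraically independent over $\Q$. Put
$$\delta=x_1^{c+2}+\dots+x_c^{c+2},$$
$$p_1=x_1^{c+1},\qquad p_2=x_2-x_1^2,\qquad p_i=x_i-\lambda_ix_1\quad(3\leq i\leq c).$$
The divisor $\{\delta=0\}$ is reduced, and it is smooth away from $o$. The only common zero of the $p_i$ is $o$. The number $e=1+\sum_{i\geq3}\lambda_i^{c+2}$ is non-zero. One has
$$\delta=(ex_1+x_1^{c+3})\,p_1+\big(x_2^{c+2}-x_1^{2c+4}\big)+\sum_{i\geq3}\big(x_i^{c+2}-(\lambda_ix_1)^{c+2}\big).$$
Hence $\delta=\sum_i\alpha_ip_i$ for some polynomials $\alpha_i$ with $\alpha_i(o)=0$.

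Let $w_1,\dots,w_c$ be the fibre coordinates on $\Aff^c_S$. Define a closed subscheme $\Sigma\subset\Aff^c_S$ by the equations
\begin{equation}\label{Sigma}
\delta w_i=p_i\quad(1\leq i\leq c),\qquad \sum_i\alpha_iw_i=1 .
\end{equation}
If $\delta=0$, the first $c$ equations force the base point to be $o$, and then the last equation fails. Where $\delta$ is invertible, the last equation follows from the others. So $\Sigma$ is the graph of $(p_1/\delta,\dots,p_c/\delta)$ over $\{\delta\neq0\}$. In particular it is \'etale over $S$ and has codimension $c$. Write $Y$ for its complement and $B$ for its blow-up.

For $c=2$ there are no parameters, and $\Sigma$ is the graph of
$$\Big(\frac{x_1^3}{x_1^4+x_2^4},\ \frac{x_2-x_1^2}{x_1^4+x_2^4}\Big).$$
\end{setup}

The fibre of $Y$ over $o$ is the whole affine space. Nevertheless the next theorem, proved in Section \ref{residues}, says that a polynomial family of sections cannot move in one of its directions.

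\begin{thm}\label{rigid}
In Setup \ref{example}, let $U\subset S$ be a Zariski neighborhood of $o$. Let $\gamma=(\gamma_1,\dots,\gamma_c):U\times\Aff^1\to\Aff^c$ be a morphism such that $(u,\gamma(u,t))\notin\Sigma$ for all $(u,t)$. Then the polynomial $\gamma_1(o,t)$ is constant.
\end{thm}

\begin{thm}\label{rigid_B}
The conclusion of Theorem \ref{rigid} remains true if one only supposes that $(u,t)\mapsto(u,\gamma(u,t))$ lifts to a morphism $U\times\Aff^1\to B$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{rigid_B}]
Shrink $U$ to a principal open subset of $S$ and put $A=\cO(U)$. The ideal of $\Sigma$ generates a locally principal ideal of the factorial ring $A[t]$. Let $h$ be a generator of it. Since $\Sigma$ does not meet $\{\delta=0\}$, the element $h$ is a unit in $(A/\delta)[t]$. The ring $A/\delta$ is reduced, so $h\equiv h(u,0)$ modulo $\delta$. Shrink $U$ so that $h(u,0)$ becomes a unit, and divide by it. Now $h=1+\delta h_1$ with $h_1\in A[t]$.

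Put $P_i=p_i-\delta\gamma_i$. Over $\{\delta\neq0\}$ the ideals $(P_1,\dots,P_c)$ and $(h)$ coincide. The open sets $\{\delta\neq0\}$ and $\{h\neq0\}$ cover $U\times\Aff^1$. Thus the functions $P_i/h$ lie in $A[t]$, and they have no common zero over $\{\delta\neq0\}$. They are congruent to the $p_i$ modulo $\delta$, so $P_i/h=p_i-\delta\tilde\gamma_i$ with $\tilde\gamma_i\in A[t]$.

It follows that $\tilde\gamma$ satisfies the hypothesis of Theorem \ref{rigid}. The equality $h(p_i-\delta\tilde\gamma_i)=p_i-\delta\gamma_i$ gives $\gamma_i=h\tilde\gamma_i-h_1p_i$. Therefore $\gamma_1(o,t)=\tilde\gamma_1(o,t)$, and this polynomial is constant.
\end{proof}

\begin{cor}\label{frozen}
For $S=\Aff^c$ there is a closed subscheme $\Sigma'\subset\Aff^c_S$, \'etale over $S$ and disjoint from the fibre over $o$, with the following property. For any neighborhood $U$ of $o$, every $S$-morphism from $U\times\Aff^1$ to the complement of $\Sigma'$, or to its blow-up, is constant on $\{o\}\times\Aff^1$.
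\end{cor}

\begin{proof}
For $1\leq j\leq c$, let $\Sigma_j$ be obtained from $\Sigma$ by exchanging $w_1$ with $w_j$ and then translating by $(j,0,\dots,0)$. On $\Sigma_j$ one has $\sum_iw_i=j+\sum_ip_i/\delta$. So the $\Sigma_j$ are pairwise disjoint. Let $\Sigma'$ be their union. The blow-up of $\Sigma'$ maps to the blow-up of each $\Sigma_j$. By Theorem \ref{rigid_B} each coordinate $w_j$ is constant on $\{o\}\times\Aff^1$.
\end{proof}

Algebraically subelliptic submersions satisfy an algebraic homotopy approximation theorem \cite[Theorem 3.1]{F1}. The holomorphic Oka principle holds, more generally, for stratified bundles \cite{F2}. The algebraic theorem has no such extension.

\begin{cor}\label{Runge}
In Setup \ref{example}, the submersion $Y\times\Aff^1\to\Aff^{c+1}$ has a holomorphic section which is homotopic to the zero section and is not a locally uniform limit of regular sections.
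\end{cor}

\begin{proof}
We use the following case of \cite[Theorem 1.1]{F2}. Suppose a holomorphic submersion onto a Stein manifold is a fibre bundle with complex homogeneous fibre over each stratum of a finite stratification. Then a continuous section which is holomorphic near a holomorphically convex compact set $K$ is homotopic to a holomorphic section arbitrarily close to it on $K$. Our submersion is a trivial bundle with fibre $\C^c-\{0\}$ over $\{\delta\neq0\}$, and with fibre $\C^c$ over $\{\delta=0\}$. So this result applies.

By the last equation in \eqref{Sigma}, the set $\Sigma$ misses the zero section. For a small $r>0$ it also misses $\{|x_i|\leq2r,\ |w_i|\leq2\}$. Put $K=\{|x_i|\leq r,\ |t|\leq1\}$. Let $\chi$ be a continuous function with values in $[0,1]$, equal to $1$ near $K$ and supported in $\{|x_i|<2r,\ |t|<2\}$. Then $(\chi t,0,\dots,0)$ is a continuous section, homotopic to zero by scaling.

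We get a holomorphic section, homotopic to zero, whose first coordinate takes different values at $(o,0)$ and $(o,1)$. For a regular section these two values agree by Theorem \ref{rigid}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

\begin{proof}[Proof of {\rm(a)}]
Let $y=(s,w)\in Y$. One has $\dim\Sigma\leq d+N-c\leq N-1$. So $\As(\Sigma)$ is a proper closed subset of $\Pro^{N-1}$. The directions from $w$ to the points of $\Sigma_s$ form a set of dimension at most $N-2$. Take a non-zero vector $v$ whose direction lies outside both sets, and let $\rho$ be the projection along $v$.

By Lemma \ref{finite} the set $\rho(\Sigma)$ is closed, and it does not contain $\rho(y)$. The complement of $\rho^{-1}(\rho(\Sigma))$ is therefore a neighborhood of $y$ in $Y$. It is stable under translation by $tv$. This gives a spray with velocity $v$. Such vectors $v$ span $\C^N$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
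The case $d=0$ is due to \cite{LT}. It also follows from the case $d=1$ applied to a constant family. So let $d=1$ and put $m=N-c$. Away from the exceptional divisor, (a) provides enough sprays.

Let $b\in B$ lie over $z\in\Sigma_s$. The point $b$ is a line in the normal space $\C^N/T_z\Sigma_s$. Let $H\subset\C^N$ be the preimage of this line; it has dimension $m+1$. The tangent map $\beta:T_bB_s\to\C^N$ has image $H$. Let $W\subset T_bB_s$ be the span of the velocities of all sprays at $b$.

Suppose that linear maps $\pi:\C^N\to\C^m$ and $\ell:\C^N\to\C$ satisfy the conclusion of Theorem \ref{presentation} below, and that $(\pi,\ell)$ is injective on $H$. We claim that
\begin{equation}\label{contain}
\ker(\pi\circ\beta)\subset W.
\end{equation}
In the notation of that theorem, the ideal of $\Sigma$ over $V$ is $(\varphi,w_2-g_2,\dots,w_c-g_c)$. The chart of the blow-up on which $\varphi$ generates this ideal is the affine space $\Aff^c_V$, with coordinates
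$$w_1,\quad (w_2-g_2)/\varphi,\quad\dots,\quad(w_c-g_c)/\varphi.$$
The divisor $\{\varphi=0\}\subset\Aff^1_V$ is smooth over $S$. So the differential of $\varphi$ along the fibre at $z$ is the pull-back under $(\pi,\ell)$ of a non-zero linear form. It is non-zero on $H$, and hence $b$ lies in this chart. The translations of $\Aff^c_V$ are sprays at $b$, and their velocities fill $\ker(\pi\circ\beta)$. This proves \eqref{contain}.

Theorem \ref{presentation} provides at least one such pair, so $\ker\beta\subset W$. Suppose $\beta(W)\neq H$. Then $\dim\beta(W)\leq m$. The pairs $(\pi,\ell)$ which are injective on $H$, and for which $\pi$ is injective on $\beta(W)$, form a non-empty open set. By Theorem \ref{presentation}, one of them satisfies \eqref{contain}. Then the line $H\cap\ker\pi$ lies in $\beta(W)$, a contradiction. Thus $W=T_bB_s$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
First let $d=N=c$ and take $\Sigma$ from Setup \ref{example}. Regard $Y$ as an open subset of $B$, and let $\sigma:V\times\Aff^1\to B$ be a spray at $y=(o,0)$. The zero section maps some neighborhood $U$ of $o$ into $V$. Apply Theorem \ref{rigid_B} to the morphism $(u,t)\mapsto\sigma((u,0),t)$. It shows that $w_1(\sigma(y,t))$ is constant. So all velocities at $y$ lie in the hyperplane $dw_1=0$. Hence neither $B$ nor $Y$ is elliptic over $S$.

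In general take $\Sigma\times\Aff^{d-c}\times\Aff^{N-c}$. Its complement and its blow-up are the products of the previous ones with $\Aff^{d-c}\times\Aff^{N-c}$. Given a spray at the origin, restrict it to the zero section over $\Aff^c\times\{0\}$ and project to the previous blow-up. Theorem \ref{rigid_B} shows again that its velocity is killed by $dw_1$.
\end{proof}

\section{A presentation lemma over a curve}

The result of this section is a linear variant of Gabber's presentation lemma \cite{CTHK}. Presentations of this kind over a discrete valuation ring appear in \cite{GL} and \cite{PS}. As in \cite{PS}, the embedding is obtained from a finite projection and Nakayama's lemma. We need a closed embedding into the whole affine line over $V$, but we do not need $\Sigma$ to be finite over $V$.

\begin{thm}\label{presentation}
Let $S$ be a smooth curve. Let $\Sigma\subset\Aff^N_S$ be closed and smooth over $S$, of pure relative dimension $m=N-c$ with $c\geq2$. Let $z\in\Sigma_s$ be a closed point, and let $\mathcal U$ be a non-empty open subset of ${\rm Hom}(\C^N,\C^m\times\C)$. Then there are $(\pi,\ell)\in\mathcal U$ and an affine neighborhood $V$ of $\pi(z)$ in $\Aff^m_S$ with the following properties:
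\begin{itemize}
\item[\rm(1)] the linear map $(\pi,\ell)$ is surjective, and it embeds $\Sigma_V=\Sigma\cap\pi^{-1}(V)$ as a closed subscheme of $\Aff^1_V$;
\item[\rm(2)] in linear coordinates $(\pi,w_1,\dots,w_c)$ with $w_1=\ell$, the ideal of $\Sigma_V$ in $\Aff^c_V$ is $(\varphi,w_2-g_2,\dots,w_c-g_c)$ for some $\varphi,g_i\in\cO(V)[w_1]$.
\end{itemize}
\end{thm}

\begin{proof}
{\it Step 1.} Choose a finite set $\Xi\subset\Sigma$ which contains $z$ and meets every irreducible component of $\Sigma$ and of $\Sigma_s$. For $\zeta\in\Xi$ over $s'\in S$, consider the directions tangent to $\Sigma_{s'}$ at $\zeta$ and the directions from $\zeta$ to the other points of $\Sigma_{s'}$. All these directions, together with $\As(\Sigma)$, lie in a closed subset of $\Pro^{N-1}$ of dimension at most $m$. A general linear subspace of dimension $c-2$ misses it.

Choose a surjective $\rho\in\mathcal U$ such that $\Pro(\ker\rho)$ misses this subset. Then $\rho|_\Sigma$ is finite by Lemma \ref{finite}. For each $\zeta\in\Xi$, its scheme-theoretic fibre over $\rho(\zeta)$ is the reduced point $\zeta$.

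Let $\Delta\subset\Aff^{m+1}_S$ be the support of the cokernel of $\cO\to\rho_*\cO_\Sigma$. Over the complement of $\Delta$ the morphism $\rho|_\Sigma$ is a closed embedding. By Nakayama's lemma $\Delta\cap\rho(\Xi)=\emptyset$. Since $\Delta\subset\rho(\Sigma)$, we get
$$\dim\Delta\leq m,\qquad\dim\Delta_s\leq m-1,\qquad\rho(z)\notin\Delta.$$

{\it Step 2.} The set $\As(\Delta)$ and the directions from $\rho(z)$ to $\Delta_s$ lie in a proper closed subset of $\Pro^m$. Let $q:\C^m\times\C\to\C^m$ be the projection. Compose $\rho$ with a general linear automorphism of $\C^m\times\C$, and replace $\Delta$ by its image. Then $\rho$ is still in $\mathcal U$, and the direction $\ker q$ is outside that subset.

By Lemma \ref{finite} the set $q(\Delta)$ is closed, and it does not contain $q(\rho(z))$. Write $\rho=(\pi,\ell)$. Any affine neighborhood $V$ of $\pi(z)$ disjoint from $q(\Delta)$ satisfies (1).

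{\it Step 3.} The image of $\Sigma_V$ is a divisor in $\Aff^1_V$. The ring $\cO_{V,\pi(z)}[w_1]$ is factorial. So, after shrinking $V$, this divisor has a single equation $\varphi$. By (1), each $w_i$ agrees on $\Sigma_V$ with some $g_i\in\cO(V)[w_1]$. This gives (2).
\end{proof}

\section{Proof of Theorem \ref{rigid}}\label{residues}

We construct a surface and a rational $2$-form on it whose residue along a line is $\pm d\gamma_1(o,t)$. Then we show that this residue has at most a simple pole at infinity. Residues and reciprocity laws serve in a similar way as invariants of cycles with modulus in \cite{BE} and \cite{Pk}. The use of differentials of transcendental constants is familiar from \cite{GG}.

The external input is the following theorem of Parshin \cite{Pa}; see also \cite{Ye}.

\begin{thm}\label{Parshin}
Let $\theta$ be a rational $2$-form on a smooth surface $X$. To each prime divisor $D$ and each closed point $y\in D$ one can attach a number $\res_{y,D}\theta\in\C$ such that:
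\begin{itemize}
\item[\rm(1)] it is zero if $\theta$ has no pole along $D$;
\item[\rm(2)] if $D$ is smooth and the pole along $D$ is simple, it is the residue at $y$ of the Poincar\'e residue of $\theta$ on $D$;
\item[\rm(3)] for fixed $y$ one has $\sum_{D\ni y}\res_{y,D}\theta=0$;
\item[\rm(4)] for fixed complete $D$, almost all of the numbers $\res_{y,D}\theta$ vanish, and their sum over $y\in D$ is zero.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{rigid}]
Put $g(t)=\gamma_1(o,t)$ and suppose that $n=\deg g\geq1$. Write $x$ for $x_1$. Put
$$P_i=p_i-\delta\gamma_i,\qquad L=\{o\}\times\Aff^1.$$
The $P_i$ have no common zero where $\delta\neq0$, because $\gamma$ avoids $\Sigma$. Where $\delta=0$ they are equal to the $p_i$. Therefore
\begin{equation}\label{zeros}
\{P_1=\dots=P_c=0\}=L .
\end{equation}
We reach a contradiction in six steps.

\medskip
{\it Step 1. Differentials.} Choose a subfield $k_0\subset\C$ such that $\lambda_3,\dots,\lambda_c$ is a transcendence basis of $\C$ over $k_0$. For $c=2$ take $k_0=\C$. For a smooth complex variety $X$, write $\Omega^j_X$ for the sheaf of $j$-forms relative to $k_0$. The differentials of \'etale coordinates, together with $d\lambda_3,\dots,d\lambda_c$, form a local basis of $\Omega^1_X$. Put $d\lambda=d\lambda_3\wedge\dots\wedge d\lambda_c$.

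If $X$ is a surface, then $\Omega^1_X$ has rank $c$. A rational section of $\Omega^c_X$ has the form $\omega\wedge d\lambda$ for a unique rational $2$-form $\omega$ relative to $\C$. The two forms have the same poles, with the same orders.

Let $D$ be a prime divisor on such a surface, with local ring $\cO_D$ and uniformizer $\varpi$. Put
$$M_D=\Omega^1_{\cO_D}+\cO_D\,\frac{d\varpi}{\varpi}.$$
This is a free module of rank $c$. It contains $df/f$ for every non-zero rational function $f$. If $f\in\varpi^j\cO_D$, then $df\in\varpi^jM_D$. Finally $\bigwedge^cM_D=\varpi^{-1}\Omega^c_{\cO_D}$, since $d\varpi$ is part of a basis of $\Omega^1_{\cO_D}$.

\medskip
{\it Step 2. A logarithmic form on $S$.} Put
$$\eta=\frac1\delta\sum_{i=1}^c(-1)^{i-1}x_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_c .$$
Both $\delta$ and $\eta$ come from $\Aff^c_\Q$. Euler's identity gives $d\delta\wedge\eta=(c+2)\,dx_1\wedge\dots\wedge dx_c$. Hence
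\begin{equation}\label{saito}
\delta\eta\ \text{ and }\ d\delta\wedge\eta\ \text{ are regular on }S.
\end{equation}
On the open set $\{x_j\neq0\}$, the functions $\delta$ and $x_i$ with $i\neq j$ are \'etale coordinates. Expand $\eta$ in these coordinates. By \eqref{saito}, near every point of $S-\{o\}$ one can write
\begin{equation}\label{log}
\eta=\frac{d\delta}{\delta}\wedge\eta_1+\eta_2\qquad\text{with }\eta_1,\eta_2\text{ regular.}
\end{equation}
In terms of the ratios $r_i=x_i/x$ one has
\begin{equation}\label{ratios}
\eta=\frac{dr_2\wedge\dots\wedge dr_c}{x^2\,(1+r_2^{c+2}+\dots+r_c^{c+2})}.
\end{equation}

\medskip
{\it Step 3. The surface.} Consider the closed subscheme of $U\times\Aff^1$ given by
$$\gamma_1p_i=\gamma_ip_1\qquad(2\leq i\leq c).$$
It contains $L$. At a point $(o,t_0)$ with $g(t_0)\neq0$, the linear parts of these equations are $g(t_0)x_2$ and $g(t_0)(x_i-\lambda_ix)$ for $i\geq3$. So near this point the subscheme is a smooth surface with \'etale coordinates $x,t$, and $L$ is given on it by $x=0$.

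Let $T$ be the irreducible component containing $L$, with its reduced structure. Its local ring $\cO_L$ along $L$ is a discrete valuation ring with uniformizer $x$. In this ring $\gamma_1$ is a unit and $\gamma_1\in g(t)+x\cO_L$. The equations give $p_i\in x^{c+1}\cO_L$. Since $c\geq2$, we obtain
\begin{equation}\label{expansion}
r_2\in x+x^2\cO_L,\qquad r_i\in\lambda_i+x^2\cO_L\ \ (i\geq3),\qquad\delta\in x^{c+2}(e+x\cO_L).
\end{equation}
In particular $\delta$ is a non-zero function on $T$. Put
\begin{equation}\label{nu}
\nu=\frac{P_1}{p_1}=1-\frac{\delta\gamma_1}{x^{c+1}}\ \in\ 1-e\,g(t)\,x+x^2\cO_L .
\end{equation}
The equations of $T$ show that
\begin{equation}\label{proportional}
P_i=\nu p_i\quad\text{on }T\text{, for all }i.
\end{equation}

Let $X$ be a resolution of singularities of the closure of $T$ in $U\times\Pro^1$. It is a smooth surface, proper over $U\times\Pro^1$. Since $T$ is smooth at the generic point of $L$, exactly one prime divisor $L'$ of $X$ maps onto $\{o\}\times\Pro^1$. It maps isomorphically. Define a rational $2$-form $\omega$ on $X$ by
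$$\omega\wedge d\lambda=\frac{d\nu}{\nu}\wedge\eta .$$

\medskip
{\it Step 4. The pole along $L'$.} Write $M$ for $M_{L'}$. It has the basis $dx/x$, $dt$, $d\lambda_3,\dots,d\lambda_c$. By \eqref{expansion},
$$dr_2\in x\Big(\frac{dx}{x}+xM\Big),\qquad dr_i\in d\lambda_i+xM\quad(i\geq3).$$
So \eqref{ratios} yields
$$\eta\in\frac{1}{ex}\Big(\frac{dx}{x}\wedge d\lambda+x\,{\textstyle\bigwedge^{c-1}}M\Big).$$
By \eqref{nu},
$$\frac{d\nu}{\nu}\in-x\Big(eg\,\frac{dx}{x}+d(eg)+xM\Big).$$
Here $d(eg)$ is the sum of $eg'(t)\,dt$ and a combination of the $d\lambda_i$. Multiplying, we find
$$\omega\wedge d\lambda\in g'(t)\,\frac{dx}{x}\wedge dt\wedge d\lambda+x\,{\textstyle\bigwedge^{c}}M.$$
The last module is $\Omega^c_{\cO_L}$. Thus {\it $\omega$ has a simple pole along $L'$, with Poincar\'e residue $\pm g'(t)\,dt$.}

\medskip
{\it Step 5. The other poles.} Let $D$ be a prime divisor of $X$ whose generic point lies over a point $\xi\neq o$ of $U$.

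Suppose first that $D$ does not lie over $t=\infty$. Choose $i$ such that $p_i$ is a unit at $\xi$. By \eqref{proportional} one has $\nu=1-\delta\psi$, where $\psi=\gamma_i/p_i$ is in $\cO_D$. By \eqref{zeros} some $P_j$ is a unit in $\cO_D$. Since $P_j=\nu p_j$, the function $\nu$ is a unit as well. Therefore
$$\frac{d\nu}{\nu}\wedge\eta=-\nu^{-1}\big(\psi\,d\delta\wedge\eta+d\psi\wedge\delta\eta\big)$$
is regular along $D$, by \eqref{saito}. So {\it $\omega$ has no pole along $D$.}

Suppose now that $D$ lies over $t=\infty$. By \eqref{log} the pull-back of $\eta$ is in $\bigwedge^{c-1}M_D$. Also $d\nu/\nu\in M_D$. So $\omega\wedge d\lambda\in\bigwedge^cM_D$, and {\it $\omega$ has at most a simple pole along $D$.}

\medskip
{\it Step 6. Reciprocity.} Put $\theta=t^{-n}\omega$. Let $F$ be the fibre of $X$ over $(o,\infty)$. It is complete and has dimension at most one.

Consider a prime divisor $D\neq L'$ which meets $F$ and is not contained in $F$. It does not lie over $o$. Indeed, it would then be contracted to a point of $\{o\}\times\Pro^1$, and this point would be $(o,\infty)$. It does not lie over $t=0$ either, since it meets $F$. As $n\geq1$, Step 5 shows that $\theta$ has no pole along $D$.

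Add up the numbers $\res_{y,D}\theta$ over all pairs with $y\in F$ and $y\in D$. By items (1) and (4) of Theorem \ref{Parshin}, only finitely many of them are non-zero. By (3) the sum is zero. By (4) the divisors contained in $F$ contribute zero. By (1) the only remaining contribution comes from $L'$, which meets $F$ at the single point $t=\infty$. So (2) and Step 4 give
$$\res_{t=\infty}\big(t^{-n}g'(t)\,dt\big)=0.$$
But this residue equals $-na$, where $a\neq0$ is the leading coefficient of $g$. This contradiction shows that $g$ is constant.
\end{proof}

\end{document}
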